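\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{enumeratea}{\begin{enumerate}[label=\textup{\alph*)},leftmargin=2em,itemsep=1ex]}{\end{enumerate}}
\newenvironment{enumeraten}{\begin{enumerate}[label=\textup{\arabic*)},leftmargin=2em,itemsep=1ex]}{\end{enumerate}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}[1]{\lVert#1\rVert_{\mathrm{TV}}}
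\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\ber}{Ber}
\DeclareMathOperator{\bin}{Bin}

\begin{document}
\title[The degree power law from a maximum principle]{Uniform duplication-divergence random graphs:\\ The degree power law from a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the uniform duplication-divergence graph, an arriving vertex links to a uniform parent with probability $r\in(0,1]$ and copies each edge of that parent with probability $p\in(0,1)$. Dey, Maitra, Manthripragada and Terlov proved that if $pe^p<1$, the degree of a typical vertex has a limit law with tail $Cy^{-\kappa}$, where $C>0$ and $p^\kappa+p\kappa=1$, and that if $pe^p>1$, this degree is $t^{\log(pe^p)+o(1)}$ at time $t$. We give a short elementary proof. An exact identity for ratios of gamma functions and a discrete maximum principle yield the convergence, the tail asymptotics and the positivity of $C$ together. They also give an error term and the asymptotics of the point probabilities. We then deduce the convergence of the empirical degree and neighborhood distributions by cutting the graph into independent smaller copies of itself.
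\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}\label{sec:intro}

Graphs that grow by copying edges are used to model protein interactions, the web and social ties. For the version in which every newcomer also links to the vertex it copies, Lambiotte, Krapivsky, Bhat and Redner~\cite{LKBR,BKLR} predicted a power-law degree distribution whose exponent solves a transcendental equation. Dey, Maitra, Manthripragada and Terlov~\cite[Theorem~2.3]{DMMT} recently established such a power law for every positive parent-link probability. Their proof, the only one we know of, has three stages.
\begin{itemize}[leftmargin=1em]
\item \textbf{Convergence.} Foster--Lyapunov criteria show that an auxiliary Markov chain is ergodic. Moment bounds and an Euler approximation of its semigroup transfer this to the graph.
\item \textbf{Existence of the tail constant.} The chain is coupled to a random multiplier closely enough for Goldie's implicit renewal theorem~\cite{Goldie} to apply.
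\item \textbf{Positivity of the tail constant.} An excursion of the chain is estimated under an exponential change of measure, following Kesten~\cite{Kesten}.
\end{itemize}

We replace all three stages by one comparison argument, applied directly to the recursion for the expected proportion of vertices of degree at least $k$. It needs no Markov chain theory and no renewal theory. Its only analytic inputs are the binomial series and Stirling's formula.

\subsection{Organization of the rest of the paper}
The statements are in Section~\ref{sec:main}, and earlier work is discussed in Section~\ref{sec:literature}. Section~\ref{sec:tail} contains the whole proof of the main result, Theorem~\ref{thm:main}. The remainder derives the companion statements of~\cite{DMMT}. Section~\ref{sec:chain} treats their reset-and-growth chain, Section~\ref{sec:local} the empirical and local limits, and Appendix~\ref{app:var} the variance bounds.

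\subsection*{Declaration on the use of generative AI}
This paper, including its proofs, was produced by an AI system.

\section{Model definition and main results}\label{sec:main}

\subsection{Model definition}
Throughout, $0<p<1$ and $0<r\le1$. The graph $G_1$ has one vertex. To obtain $G_{t+1}$ from $G_t$, pick a uniform \emph{parent} $u\in[t]$ and \emph{duplicate} it: add a vertex, and join it to $u$ with probability $r$ and to each neighbor of $u$ with probability $p$, all independently. Let $U_t$ be uniform on $[t]$ and independent of the graphs, and put $D_t:=\deg_t(U_t)$. Define
\[
\psi(s):=p^s+ps-1,\qquad \gamma:=\psi'(0)=\log(pe^p).
\]
Then $\gamma$ has the sign of $p-p_c$, where $p_c\approx0.5671$ solves $p_ce^{p_c}=1$. The function $\psi$ is strictly convex, vanishes at $0$ and tends to infinity. For $p<p_c$ it therefore has a unique positive zero $\kappa$, and it is negative on $(0,\kappa)$ and positive on $(\kappa,\infty)$.

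\subsection{The typical and the empirical degree distribution}

\begin{thm}[Degree of a typical vertex]\label{thm:main}\leavevmode
\begin{enumeratea}
\item If $0<p<p_c$, then $D_t$ converges in distribution to a $\Z_+$-valued random variable $D_\infty$. There is $C=C_{p,r}\in(0,\infty)$ such that, as $y,k\to\infty$,
\[
\pr(D_\infty>y)=Cy^{-\kappa}\bigl(1+O(1/y)\bigr),\qquad
\pr(D_\infty=k)=\kappa Ck^{-\kappa-1}\bigl(1+O(1/k)\bigr).
\]
The mean of $D_\infty$ is finite exactly when $p<1/2$.
\item If $p_c\le p<1$, then $\log(1+D_t)/\log t\to\log(pe^p)$ in probability.
\end{enumeratea}
\end{thm}

We prove this in Section~\ref{sec:tail}. It is \cite[Theorem~2.3]{DMMT} with three additions: the error term, the point probabilities and the case $p=p_c$. The next three theorems are Theorems~2.5--2.7 of~\cite{DMMT}. We write $\pi$ for the law of $D_\infty$.

\begin{defn}[Reset-and-growth chain]
Let $H_x\ge x$ be integer valued, with $\pr(H_x\ge k)=\prod_{i=x}^{k-1}\frac{r+pi}{1+r+pi}$ for $k\ge x$. Given $Y_n=y$, draw $x$ from the independent sum $\ber(r)+\bin(y,p)$, and then draw $Y_{n+1}$ from the law of $H_x$.
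\end{defn}

\begin{thm}\label{thm:chain}
For $p<p_c$, the chain $(Y_n)$ is positive recurrent and $\pi$ is its only stationary law. For $p>p_c$, it is transient and tends to infinity almost surely.
\end{thm}

When $r=1$, the state $0$ is never entered, and recurrence refers to $\{1,2,\dots\}$. The proof is in Section~\ref{sec:chain}. Now let $\nu_t:=t^{-1}\sum_{v\le t}\delta_{\deg_t(v)}$.

\begin{thm}[Empirical degrees]\label{thm:empirical}
If $p<p_c$, then $\E\tv{\nu_t-\pi}\to0$. Moreover, for bounded $\varphi$ and $t\ge2$,
\begin{equation}\label{eq:var}
\var(t\nu_t\varphi)\le K\|\varphi\|_\infty^2\cdot
\begin{cases}
t&\text{if }p<1/4,\\
t\log t&\text{if }p=1/4,\\
t^{4p}&\text{if }1/4<p\le1/e,\\
t^{2p+2p\log|e\log p|/|\log p|}&\text{if }1/e<p<p_c.
\end{cases}
\end{equation}
\end{thm}

The convergence is proved in Section~\ref{ssec:empirical} without using~\eqref{eq:var}. For~\eqref{eq:var} itself we have no new method, and Appendix~\ref{app:var} follows~\cite{DMMT}.

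\subsection{Local neighborhood convergence}
Let $\ball_\ell(G,v)$ be the induced ball of radius $\ell$ about $v$, up to rooted isomorphism, and let $\nu_t^{(\ell)}:=t^{-1}\sum_{v\le t}\delta_{\ball_\ell(G_t,v)}$. The \emph{$\ell$-ball chain} of~\cite{DMMT} runs in continuous time on finite rooted graphs of radius at most $\ell$. Every vertex is duplicated at rate one. At an additional rate one, the root is duplicated and the newborn becomes the root; this move is a \emph{reset}. After each move only the $\ell$-ball of the root is kept.

\begin{thm}[Empirical neighborhoods]\label{thm:local}
Let $p<p_c$ and $\ell\ge1$. The $\ell$-ball chain has a unique stationary law $\Pi_\ell$, and $\E\tv{\nu_t^{(\ell)}-\Pi_\ell}\to0$. These laws are consistent under truncation, and their root degree has law $\pi$.
\end{thm}

The proof is in Section~\ref{ssec:local}. We do not revisit the results of~\cite{DMMT} on the structure of the limiting graph or on the maximum degree.

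\subsection{Outline of the proofs}
\begin{enumeraten}
\item \textbf{The typical degree (Sections~\ref{sec:tail} and~\ref{sec:chain}).} The tails $F_t(k)=\pr(D_t\ge k)$ satisfy $F_{t+1}=F_t+\cA F_t/(t+1)$ for an explicit linear operator $\cA$, and they increase to a solution of $\cA F=0$. A degree rises by at most one at a time, so $\cA f(k)$ involves no value of $f$ below $k-1$. A comparison on a half-line therefore has a single boundary point, at which any barrier can be matched to $F$ exactly. This is why the maximum principle gives a limit, and not just bounds up to constants. We find two explicit barriers, both asymptotic to $k^{-\kappa}$. The ratio of $F$ to one of them increases, and its ratio to the other decreases.
\item \textbf{Empirical and local limits (Section~\ref{sec:local}).} The descendants of the vertices present at a given time span independent copies of the model. Deleting the edges between these copies can only lower degrees, but it does not change their limit law. Hence few vertices are affected, and the law of large numbers for independent summands applies.
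\end{enumeraten}

\subsection{Notation}
The letter $K$ denotes finite constants that may depend on $p$, $r$ and fixed exponents. Intervals such as $[m,\infty)$, when used as domains of sequences, consist of integers.

\section{Related literature}\label{sec:literature}

\subsection*{Partial duplication, $r=0$}
Hermann and Pfaffelhuber~\cite{HP} found the threshold $p_c$ through a duality for generating functions. For $p<1/e$, Jordan~\cite{Jordan} obtained an approximate power law in the nontrivial component, and Jacquet, Turowski and Szpankowski~\cite{JTS} made it exact using Mellin transforms. Barbour and Lo~\cite{BL} proved a central limit theorem for the logarithm of the degree in transient duplication models. They also located the moment threshold for the stationary law of a closely related birth--catastrophe chain.

\subsection*{Models with parent links}
Knudsen and Wiuf~\cite{KW} studied the degrees through a Markov chain. For $r=1$, the rate equation and the heuristic form of the point probabilities in Theorem~\ref{thm:main} are in~\cite[Section~III]{BKLR}. That paper also gives a two-term equation for the integer factorial moments~\cite[eq.~(39)]{BKLR}; see~\cite[eq.~(23)]{DMMT2} for general $r$. Our Lemma~\ref{lem:identity} is a counterpart of that equation, for tails and real exponents. The work closest to ours is~\cite{DMMT}, which established the theorems reproved here. We use none of its results.

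\subsection*{Tails of Markov chains}
The operator $\cA$ generates the Siegmund dual~\cite{Siegmund} of the limiting degree process, although we do not need this fact. Bounding stationary tails by test functions that are almost harmonic is a classical idea; see Menshikov and Popov~\cite{MP} and Denisov, Korshunov and Wachtel~\cite{DKW}. Xu, Hansen and Wiuf~\cite{XHW} derive tail estimates from balance identities. The discrete maximum principle and the negative binomial moment formula below are standard. Our contribution is to combine them with monotonicity in $t$ and a suitable pair of barriers. The cutting argument of Section~\ref{sec:local} uses the familiar P\'olya urn decomposition of a random recursive tree, in the spirit of Aldous's fringe method~\cite{Aldous}.

\section{The degree of a typical vertex}\label{sec:tail}

\subsection{The tail recursion}
Let $\chi\sim\ber(r)$ and $\eta_1,\eta_2,\ldots\sim\ber(p)$ be independent. For $k\ge1$, put
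\[
a_k:=r+p(k-1),\qquad \tau_k:=\min\{n\ge0:\chi+\eta_1+\dots+\eta_n\ge k\}.
\]
Note that $0<a_k\le k$ and $\tau_k\ge k-1$. Define $\cA f(0):=0$ and
\[
\cA f(k):=a_k\bigl(f(k-1)-f(k)\bigr)+\E f(\tau_k)-f(k),\qquad
\cT_tf:=f+\frac{\cA f}{t+1}.
\]
Thus, for $k\ge1$,
\begin{equation}\label{eq:average}
(t+1)\cT_tf(k)=(t-a_k)f(k)+a_kf(k-1)+\E f(\tau_k).
\end{equation}
If $k\le t$, this exhibits $\cT_tf(k)$ as an average of values of $f$ on $[k-1,\infty)$.

\begin{lem}\label{lem:recursion}
The functions $F_t(k):=\pr(D_t\ge k)$ satisfy $F_{t+1}=\cT_tF_t$ and $\cA F_t\ge0$. As $t\to\infty$, they increase to a strictly positive function $F$ with $\cA F=0$.
\end{lem}

\begin{proof}
A vertex of degree $k-1$ in $G_t$ gains an edge with probability $a_k/t$. The copy of a parent of degree $d$ has degree at least $k$ with probability $\pr(\tau_k\le d)$. Counting vertices of degree at least $k$, we get
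\[
(t+1)F_{t+1}(k)=tF_t(k)+a_k\bigl(F_t(k-1)-F_t(k)\bigr)+\E F_t(\tau_k),
\]
which is the recursion.

Put $\Delta_t:=\cA F_t=(t+1)(F_{t+1}-F_t)$. Applying $\cA$ to the recursion gives $\Delta_{t+1}=\cT_t\Delta_t$. We have $\Delta_1\ge0$ because $D_1=0$. The only coefficient in~\eqref{eq:average} that can be negative is $t-a_k$. This requires $k>t$, and then $\Delta_t(k)=0$. By induction, $\Delta_t\ge0$ for all $t$.

So $F_t$ increases to a limit $F$. It is positive since $G_{k+1}$ may be a star. By bounded convergence, $\Delta_t(k)\to\cA F(k)$, and this limit is zero because $\sum_t\Delta_t(k)/(t+1)\le1$.
\end{proof}

\subsection{An exact identity}
For real $s$ and integers $k\ge0$ with $k>s$, let
\[
h_s(k):=\frac{\Gamma(k-s)}{\Gamma(k)},
\]
where $1/\Gamma(0)=0$. Stirling's formula gives $h_s(k)=k^{-s}(1+O(1/k))$.

\begin{lem}\label{lem:identity}
Put $\beta(s):=s(r+ps+rp^s)$. For $k\ge1$ with $k>s+1$,
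\[
\cA h_s(k)=\psi(s)h_s(k)+\beta(s)h_{s+1}(k).
\]
\end{lem}

\begin{proof}
We have $h_s(k)=(k-1-s)h_{s+1}(k)$ and $h_s(k-1)=(k-1)h_{s+1}(k)$. Hence $h_s(k-1)-h_s(k)=sh_{s+1}(k)$, and
\begin{equation}\label{eq:growth}
a_k\bigl(h_s(k-1)-h_s(k)\bigr)=ps\,h_s(k)+s(r+ps)h_{s+1}(k).
\end{equation}
Let $\sigma_j$ be the position of the $j$th one in $(\eta_i)$. For $j\ge1$ with $j>s$, the binomial series gives
\[
\E h_s(\sigma_j)=\sum_{n\ge0}\frac{\Gamma(j+n)}{\Gamma(j)\,n!}\,p^j(1-p)^n\,\frac{\Gamma(j+n-s)}{\Gamma(j+n)}
=p^j\,\frac{\Gamma(j-s)}{\Gamma(j)}\,p^{s-j}=p^sh_s(j).
\]
With $\sigma_0:=0$, the two ends also agree when $j=0>s$. Since $\tau_k=\sigma_{k-\chi}$,
\begin{equation}\label{eq:copy}
\E h_s(\tau_k)=p^s\bigl(h_s(k)+rs\,h_{s+1}(k)\bigr).
\end{equation}
Add~\eqref{eq:growth} and~\eqref{eq:copy}, and subtract $h_s(k)$.
\end{proof}

\subsection{The maximum principle}

\begin{lem}\label{lem:max}
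Let $f\ge0$ and $g>0$ be sequences on $[m,\infty)$ that tend to zero. If $\cA f(k)\ge0\ge\cA g(k)$ for all $k>m$, then $f/g$ is nonincreasing on $[m,\infty)$.
\end{lem}

\begin{proof}
Fix $j\ge m$ and put $u:=f-\frac{f(j)}{g(j)}g$ on $[j,\infty)$. Then $u(j)=0$, $u$ tends to zero, and $\cA u(k)\ge0$ for $k>j$. If $u$ is positive somewhere, let $k>j$ be the first point at which it attains its maximum. Then $u(k-1)<u(k)$, and $u(\tau_k)\le u(k)$ because $\tau_k\ge j$. This gives $\cA u(k)<0$, a contradiction. So $u\le0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}
Put $c:=\beta(\kappa)/\psi(\kappa+1)>0$, fix an integer $m>\kappa+1+c$, and define
\[
g(k):=h_\kappa(k)-c\,h_{\kappa+1}(k)=\Bigl(1-\frac{c}{k-1-\kappa}\Bigr)h_\kappa(k)>0,\qquad k\ge m.
\]
Since $\psi(\kappa)=0$, Lemma~\ref{lem:identity} shows that, at every $k>m$,
\[
\cA h_\kappa=\beta(\kappa)h_{\kappa+1}>0,\qquad \cA g=-c\,\beta(\kappa+1)h_{\kappa+2}<0.
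\]

Each $F_t$ has finite support, so Lemma~\ref{lem:max} applies to the pair $(F_t,g)$. Letting $t\to\infty$, we find that $F/g$ is nonincreasing on $[m,\infty)$. In particular $F(k)\to0$. Thus $F$ is the tail of a $\Z_+$-valued random variable $D_\infty$, and $D_t\to D_\infty$ in distribution.

Now Lemma~\ref{lem:max} applies to the pair $(h_\kappa,F)$, so $F/h_\kappa$ is nondecreasing on $[m,\infty)$. Since $g/h_\kappa\to1$, the two monotone ratios have the same limit $C$. It is finite because $F/g$ is nonincreasing, and positive because $F/h_\kappa$ is positive and nondecreasing. Therefore
\begin{equation}\label{eq:sandwich}
C\bigl(h_\kappa(k)-c\,h_{\kappa+1}(k)\bigr)\le F(k)\le Ch_\kappa(k),\qquad k\ge m,
\end{equation}
which is the tail estimate. The mean is finite exactly when $\kappa>1$, that is, when $\psi(1)=2p-1<0$.

Finally, $\cA F=0$, \eqref{eq:sandwich} and~\eqref{eq:copy} give
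\[
a_k\,\pr(D_\infty=k-1)=F(k)-\E F(\tau_k)=C(1-p^\kappa)k^{-\kappa}+O(k^{-\kappa-1}).
\]
The point probabilities follow, since $1-p^\kappa=p\kappa$ and $a_k=pk+O(1)$.\qed

\subsection{Bounds at finite times}
The same functions serve as barriers at time $t$, for every $p\in(0,1)$. For $\lambda\ge-1$, put $w_t(\lambda):=\prod_{i=2}^t(1+\lambda/i)$, which is of order $t^\lambda$.

\begin{lem}\label{lem:finite}
The following hold for all $t,k\ge1$.
\begin{enumeratea}
\item If $s>0$ and $\lambda>\max\{0,\psi(s)\}$, then $\pr(D_t\ge k)\le Kt^\lambda k^{-s}$.
\item If $0<\alpha\le r$, then $\pr(D_t<k)\le Kt^{\psi(-\alpha)}k^\alpha$.
\end{enumeratea}
\end{lem}

\begin{proof}
Suppose that $f_{t+1}=\cT_tf_t$ for all $t$, and that $\cA h(k)\le\lambda h(k)$ for $k>m$. To prove
\[
f_t(k)\le w_t(\lambda)h(k)\qquad\text{for all }t\ge1,\ k\ge m,
\]
it suffices to check the cases $k=m$ and $k\ge t$. Indeed, these cover $t=1$. For $m<k\le t$, the bound at time $t$ and~\eqref{eq:average} give $f_{t+1}(k)\le w_t(\lambda)\cT_th(k)\le w_{t+1}(\lambda)h(k)$.

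For (a), take $f_t=F_t$ and $h=h_s/h_s(m)$. Since $h_{s+1}/h_s\to0$, Lemma~\ref{lem:identity} gives $\cA h\le\lambda h$ beyond $m$ if $m$ is large. We have $F_t(m)\le1\le w_t(\lambda)$, and $F_t(k)=0$ for $k\ge t$. The values $k<m$ are absorbed into $K$.

For (b), take $f_t=1-F_t$, which satisfies the recursion because $\cA1=0$. Take also $m=0$, $\lambda=\psi(-\alpha)\ge-\alpha$ and $h=h_{-\alpha}/h_{-\alpha}(1)$. Since $\beta(-\alpha)\le0$, we have $\cA h\le\lambda h$ at every $k\ge1$. At $k=0$, both $f_t$ and $h$ vanish. For $k\ge t$, the formula $h(k)=\prod_{i=1}^{k-1}(1+\alpha/i)$ gives
\[
w_t(\lambda)h(k)\ge\prod_{i=1}^{t-1}\Bigl(1-\frac{\alpha}{i+1}\Bigr)\Bigl(1+\frac\alpha i\Bigr)
=\prod_{i=1}^{t-1}\Bigl(1+\frac{\alpha(1-\alpha)}{i(i+1)}\Bigr)\ge1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}
Here $\gamma=\psi'(0)\ge0$. Given $\eps>0$, choose $\alpha\in(0,r]$ so small that $\psi(\alpha)<\alpha(\gamma+\eps)$ and $\psi(-\alpha)<-\alpha(\gamma-\eps)$. Lemma~\ref{lem:finite}(a), with $s=\alpha$ and $\lambda=\alpha(\gamma+\eps)$, gives
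\[
\pr(D_t\ge t^{\gamma+2\eps})\le Kt^{-\alpha\eps}.
\]
This settles the case $\gamma=0$. If $\gamma>0$, take $\eps<\gamma/2$. Then Lemma~\ref{lem:finite}(b) gives $\pr(D_t<t^{\gamma-2\eps})\le Kt^{-\alpha\eps}$ as well.\qed

\section{The reset-and-growth chain}\label{sec:chain}

\subsection{Proof of Theorem~\ref{thm:chain}}
For $k\ge1$, the definition of $H_x$ gives $(1+a_k)\pr(H_x\ge k)=a_k\pr(H_x\ge k-1)+\mathbf 1_{\{x\ge k\}}$. Averaging over $x$, we see that $f_n(k):=\pr(Y_n\ge k)$ satisfies
\begin{equation}\label{eq:chain}
(1+a_k)f_{n+1}(k)=a_kf_{n+1}(k-1)+\E f_n(\tau_k).
\end{equation}
Together with $f_{n+1}(0)=1$, this determines $f_{n+1}$ from $f_n$. So a law is stationary exactly when its tail solves $\cA f=0$, and $\pi$ is stationary for $p<p_c$. The chain is irreducible, since one step leads from any state to any positive state, and also to $0$ if $r<1$. An irreducible chain with a stationary law is positive recurrent and has no other stationary law.

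For $p>p_c$, choose $\alpha\in(0,r]$ with $\psi(-\alpha)<0$, so that $\rho:=p^{-\alpha}/(1+p\alpha)<1$. Put $h=h_{-\alpha}/h_{-\alpha}(1)$. By~\eqref{eq:growth} and~\eqref{eq:copy}, for $k\ge1$,
\[
a_kh(k-1)+\rho^{-1}\E h(\tau_k)\le(a_k-p\alpha)h(k)+(1+p\alpha)h(k)=(1+a_k)h(k).
\]
The functions $1-f_n$ also satisfy~\eqref{eq:chain}. The bound $\pr(Y_n<k)\le\rho^nh(k)$ is trivial if $n=0$ or $k=0$, so it holds in general by induction on $n$ and $k$. By the Borel--Cantelli lemma, $Y_n\to\infty$ almost surely.\qed

\section{The empirical degree distribution and local limits}\label{sec:local}

\subsection{Cutting the graph into families}
Assume $p<p_c$, and let $1\le m\le t$. Each of the vertices $1,\dots,m$ founds an \emph{$m$-family}, and each later vertex joins the family of its parent. Let $n_1,\dots,n_m$ be the family sizes at time $t$. Let $G_t^m$ be $G_t$ with all edges between different families deleted.

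\begin{lem}\label{lem:cut}\leavevmode
\begin{enumeratea}
\item Given their sizes, the families span independent copies of $G_{n_1},\dots,G_{n_m}$. Moreover, $\E\sum_in_i^2\le2t^2/m$.
\item Let $0\le\varphi\le1$ be such that $\theta_n:=\E\varphi(\ball_\ell(G_n,U_n))\to\theta$, and put $S:=t^{-1}\sum_{v\le t}\varphi(\ball_\ell(G_t^m,v))$. If $m/t\to0$, then $\E S\to\theta$. If also $m\to\infty$, then $\E|S-\theta|\to0$.
\end{enumeratea}
\end{lem}

\begin{proof}
Choose each parent by first picking a family with probability proportional to its size, and then a uniform member. The family choices form a P\'olya urn. Given these choices, the edges inside each family are created from the edges inside that family by the rule of the model, using separate coins. The mean of $\sum_in_i(n_i+1)$ is $2m$ at time $m$, and is multiplied by $1+2/t$ between times $t$ and $t+1$. So it equals $2t(t+1)/(m+1)\le2t^2/m$. This proves (a).

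Given the sizes, $S$ has mean $\sum_in_i\theta_{n_i}/t$. For every $L$, this is within $mL/t+\sup_{n>L}|\theta_n-\theta|$ of $\theta$. The conditional variance of $S$ is at most $\sum_in_i^2/t^2$, whose mean is at most $2/m$. This proves (b).
\end{proof}

\subsection{Proof of the convergence in Theorem~\ref{thm:empirical}}\label{ssec:empirical}
Take $m=\lceil\sqrt t\,\rceil$, and let $S$ be the proportion of vertices of degree at least $k$ in $G_t^m$. By Lemma~\ref{lem:cut}(b), $S\to F(k)$ in $L^1$. The difference $\nu_t([k,\infty))-S$ is nonnegative, and its mean $F_t(k)-\E S$ tends to zero. Hence $\nu_t([k,\infty))\to F(k)$ in $L^1$ for every $k$. By dominated convergence,
\begin{equation}\label{eq:scheffe}
\E\tv{\nu_t-\pi}=\sum_j\E\bigl(\pi(j)-\nu_t(j)\bigr)_+\to0,
\end{equation}
as required.\qed

\subsection{Balls stay inside families}
Let $q_\ell(m,t)$ be the probability that $\ball_\ell(G_t,U_t)$ contains a vertex outside the $m$-family of $U_t$. Outside this event, $\ball_\ell(G_t,U_t)=\ball_\ell(G_t^m,U_t)$.

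\begin{lem}\label{lem:stay}
For every $\ell\ge1$, we have $q_\ell(m,t)\to0$ as $m/t\to0$.
\end{lem}

\begin{proof}
Let $D'\le D_t$ be the degree of $U_t$ in $G_t^m$. For every $L$,
\[
q_1(m,t)=\pr(D'<D_t)\le\sum_{k=1}^L\bigl(F_t(k)-\pr(D'\ge k)\bigr)+F(L).
\]
The sum tends to zero by Lemma~\ref{lem:cut}(b), which proves the case $\ell=1$.

Call a vertex \emph{bad} if it has a neighbor in another $m$-family. The expected number of bad vertices is $tq_1(m,t)$. If the $(\ell+1)$-ball of $v$ leaves its $m$-family, then the $\ell$-ball of $v$ contains a bad vertex. For any $m'\le t$, one of three things then happens: this $\ell$-ball leaves the $m'$-family of $v$; that family has more than $L$ vertices; or it has at most $L$ vertices and contains a bad one. The $m'$-family of $U_t$ has mean size at most $2t/m'$ by Lemma~\ref{lem:cut}(a), so
\[
q_{\ell+1}(m,t)\le q_\ell(m',t)+\frac{2t}{m'L}+Lq_1(m,t).
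\]
Take $m'=\lceil\delta t\rceil$. Letting $m/t\to0$, then $L\to\infty$, and then $\delta\to0$ completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}\label{ssec:local}
\emph{Step 1: convergence.} Let $\mu_t$ be the law of $\ball_\ell(G_t,U_t)$. Fix $\delta\in(0,1)$ and take $m=\lceil\delta t\rceil$. The urn vector $(n_i)$ is uniform on the compositions of $t$ into $m$ positive parts. So the family of $U_t$ has size $n$ with probability
\[
\frac{mn}{t}\binom{t-n-1}{m-2}\Big/\binom{t-1}{m-1}\longrightarrow n\delta^2(1-\delta)^{n-1}.
\]
These limits sum to one. Hence the law of $\ball_\ell(G_t^m,U_t)$ converges in total variation to $\sum_nn\delta^2(1-\delta)^{n-1}\mu_n$. This law is within $q_\ell(m,t)$ of $\mu_t$, and $\delta$ is arbitrary. By Lemma~\ref{lem:stay}, $(\mu_t)$ is Cauchy in total variation. Call its limit $\Pi_\ell$. Consistency and the law of the root degree pass to the limit.

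Now take $m=\lceil\sqrt t\,\rceil$. Lemmas~\ref{lem:cut}(b) and~\ref{lem:stay} give $\nu_t^{(\ell)}(B)\to\Pi_\ell(B)$ in $L^1$ for each ball $B$. Convergence in total variation follows as in~\eqref{eq:scheffe}.

\emph{Step 2: stationarity.} Run the moves of the $\ell$-ball chain from a single vertex, but discard nothing. At size $n$ the jump rate is $n+1$, so there is no explosion, and the holding times are independent of the successive states. Each move is a reset with probability $1/(n+1)$. By induction, the state of size $n$ has the law of $(G_n,U_n)$. The law of the $\ell$-ball of the root therefore tends to $\Pi_\ell$.

The neighbors of a newborn lie in the closed neighborhood of its parent. Any path using the newborn can thus be rerouted through the parent without becoming longer. So the ball after a move lies in the old ball together with the newborn, and a parent outside the old ball has no effect. Hence the $\ell$-ball of the root follows the $\ell$-ball chain, and its limit law $\Pi_\ell$ is stationary.

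\emph{Step 3: uniqueness.} From any state, $\ell$ consecutive resets that create only the parent link produce a path of length $\ell$ rooted at one end. So there is only one closed communicating class, and hence only one stationary law.\qed

\appendix
\section{The variance bounds in Theorem~\ref{thm:empirical}}\label{app:var}

The martingale and the coupling below are those of~\cite{DMMT}. The moment bounds come from Section~\ref{sec:tail}.

Let $P_t$ be the following kernel on states $j\le t-1$. It moves to $\ber(r)+\bin(j,p)$ with probability $1/(t+1)$, moves to $j+1$ with probability $(r+pj)/(t+1)$, and otherwise stays put. The count in Lemma~\ref{lem:recursion} shows that $\E(\nu_{t+1}\mid G_1,\dots,G_t)=\nu_tP_t$. Fix $T$ and put $\varphi_t:=P_t\cdots P_{T-1}\varphi$. Then $(\nu_t\varphi_t)_{t\le T}$ is a martingale that starts at a constant and ends at $\nu_T\varphi$.

Run two chains with these kernels and shared coins. Their gap $d$ becomes $\bin(d,p)$ with probability $1/(t+1)$, becomes $d+1$ with probability $pd/(t+1)$, and is otherwise unchanged. For $0<\alpha\le1$, concavity shows that one step multiplies $\E d^\alpha$ by at most $1+\psi(\alpha)/(t+1)$. Start from $d=1$ and use $\pr(d>0)\le\E d^\alpha$. It follows that $\varphi_t$ has Lipschitz constant at most $K\|\varphi\|_\infty(T/t)^{\psi(\alpha)}$ on $\{0,\dots,t-1\}$.

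Compared with adding an isolated vertex, duplicating $u$ raises the degrees by at most $2(1+\deg_t(u))$ in total. Summing the variances of the martingale increments, we obtain
\[
\var(T\nu_T\varphi)\le K\|\varphi\|_\infty^2\sum_{t<T}(T/t)^{2b}\,\E(1+D_t)^2,\qquad b:=p^\alpha+p\alpha.
\]

If $p\le1/e$, then $\psi(2)<0$, so $\kappa>2$ and $\E(1+D_t)^2\le\E(1+D_\infty)^2<\infty$. The choice $\alpha=1$ gives the first three cases of~\eqref{eq:var}.

If $1/e<p<p_c$, then $\psi'(0)<0<\psi'(1)$, and we let $\alpha\in(0,1)$ be the minimizer of $\psi$. This gives $b=p+p\log|e\log p|/|\log p|$. Also $2b\ge2(e^{-\alpha}+\alpha/e)\ge4/e>1.47$. Since $\psi(2)<p_c^2+2p_c-1<0.46$, Lemma~\ref{lem:finite}(a) with $s$ slightly above $2$ gives $\E(1+D_t)^2\le Kt^{0.46}$. The sum is therefore $O(T^{2b})$, which is the last case.\qed

\end{document}
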